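\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\mean}{mean}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Free vertices and two unimodality conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C31, 05C69, 05E40}

\begin{abstract}
We disprove the conjecture of Alikhani and Peng that domination polynomials are unimodal, and the conjecture of Levit and Mandrescu that independence polynomials of very well-covered graphs are unimodal. In both cases any order pattern occurs among consecutive coefficients, and we determine the relative positions at which this happens.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a finite graph without isolated vertices. Its {\em domination polynomial} and its {\em independence polynomial} are
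\[
D_G(x)=\sum_k d_kx^k\qquad\text{and}\qquad S_G(x)=\sum_k s_kx^k,
\]
where $d_k$ and $s_k$ count the dominating sets and the independent sets of cardinality $k$. The graph is {\em well-covered}, or unmixed, if its maximal independent sets all have the same cardinality. It is {\em very well-covered} if moreover this cardinality is half the number of vertices. A polynomial is {\em unimodal} if its coefficients first weakly increase and then weakly decrease.

One would like to know which shapes these polynomials can have. Alavi, Malde, Schwenk and Erd\H os \cite{AMSE} showed that the numbers $s_k$, $k\geq1$, can be ordered in any way. Brown, Dilcher and Nowakowski \cite{BDN} conjectured that $S_G$ is unimodal if $G$ is well-covered. This was refuted by Michael and Traves \cite{MT}, and Cutler and Pebody \cite{CP} proved that for such graphs the second half of the coefficients can be in any order. Bhattacharyya and Kahn \cite{BK} found a bipartite graph for which $S_G$ is not unimodal. Levit and Mandrescu \cite{LM1,LM2} maintained the conjecture for very well-covered graphs. They proved it when $\deg S_G\leq 9$, and showed that the last third of the coefficients always decreases.

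Alikhani and Peng \cite{AP} conjectured that $D_G$ is unimodal for every graph. Beaton and Brown \cite{BB} confirmed this for graphs on $N$ vertices of minimum degree at least $2\log_2N$, hence for almost all graphs. Further classes are treated in \cite{BO}. For arbitrary $G$, the best results known to us say that the first half of the coefficients increases and the last quarter decreases, see \cite{AP,BO}. In addition, the average size of a dominating set is at most $2N/3$, by a theorem of Beaton and Cameron \cite{BC}. We know of no earlier counterexample to either conjecture.

We show that both conjectures fail, the first for Cohen--Macaulay bipartite graphs and the second for chordal graphs. In fact any fixed number of consecutive coefficients can be put into any prescribed order. This can be done near $\beta$ times the degree if and only if $1/2\leq\beta\leq2/3$. To see that the range is optimal we prove that the last third of the coefficients of $D_G$ always decreases.

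Our starting point is the use of free vertices by Herzog, Hibi and Zheng \cite{HHZ}. They proved that a chordal graph is Cohen--Macaulay precisely when its maximal cliques with a free vertex partition the vertex set. By factoring out the sum of the variables of each such clique, they removed one free vertex from each, and reached an algebra with a basis indexed by the independent sets of the remaining graph. We read this reduction backwards, and add free vertices to prescribed cliques. Disjoint cliques let us control $S_G$, and overlapping cliques let us control $D_G$.

The idea of superposing families of sets of different typical size goes back to \cite{AMSE,BK}. Here the added vertices smooth out the coefficients, so that the superposition has to be tuned with high precision and with few vertices.

\section{Preliminaries}

All graphs are finite and simple and have no isolated vertices. A set $D$ of vertices is {\em dominating} if each vertex outside $D$ has a neighbor in $D$. A vertex is {\em free} if it lies in only one maximal clique $F$. Then $F$ is its closed neighborhood, so every dominating set meets $F$. A graph is {\em split} if its vertex set is the union of a clique and an independent set. Split graphs are chordal.

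The {\em whiskered graph} $W(H)$ arises from a graph $H$ by attaching a new free vertex of degree one to each vertex. For a finite poset $Q$, let $G(Q)$ be the bipartite graph with vertices $u_p,v_p$ for $p\in Q$ and edges $\{u_p,v_q\}$ for $p\leq q$. The graphs $W(H)$ and $G(Q)$ are Cohen--Macaulay, by \cite{V} and \cite{HH}, and they are very well-covered. We write $A_Q(y)=\sum y^{|A|}$, where $A$ runs over the antichains of $Q$.

The following formulas are well known. The first is the numerical form of the reduction in \cite[Corollary 2.2]{HHZ}, for cliques with two vertices.

\begin{Lemma}\label{formula}
If $H$ has $N$ vertices and $Q$ has $N$ elements, then
\[
S_{W(H)}(x)=(1+x)^NS_H\Big(\frac{x}{1+x}\Big),\qquad
S_{G(Q)}(x)=(1+x)^NA_Q\Big(\frac{x}{1+x}\Big).
\]
\end{Lemma}

\begin{proof}
An independent set of $W(H)$ consists of an independent set $A$ of $H$ and any subset of the $N-|A|$ new vertices not adjacent to $A$.

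Given an independent set of $G(Q)$, let $A$ be the set of minimal elements among the $p$ for which it contains $u_p$. For a fixed antichain $A$ we are free to include $u_p$ if $p$ is strictly above an element of $A$, and to include $v_p$ if $p$ is neither in $A$ nor above an element of $A$. There are no other choices. In both cases $A$ contributes $x^{|A|}(1+x)^{N-|A|}$.
\end{proof}

We also recall the known restrictions. Part (a) is from \cite{AP}, and follows from $(N-k)d_k\leq(k+1)d_{k+1}$. Part (b) is from \cite{MT} and \cite{LM2}.

\begin{Lemma}\label{known}
{\rm (a)} If $G$ has $N$ vertices, then $d_0\leq\cdots\leq d_{\lceil N/2\rceil}$.

{\rm (b)} If $G$ is very well-covered with $2N$ vertices, then $s_0\leq\cdots\leq s_{\lceil N/2\rceil}$ and $s_{\lceil(2N-1)/3\rceil}\geq\cdots\geq s_N$.
\end{Lemma}

A nonzero polynomial $P$ with nonnegative coefficients defines a probability distribution with generating function $P/P(1)$. We speak of its mean and variance as those of $P$. Both are additive under products. We put $\mean(R)=R'(1)/R(1)$ also for rational functions $R$. For any real polynomial $P$ we let $\|P\|$ be the sum of the absolute values of its coefficients.

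Let $\varphi$ be the standard normal density. The Hermite polynomials $H_j$ are defined by $\varphi^{(j)}(-\xi)=H_j(\xi)\varphi(\xi)$. The difference operator on sequences is $\Delta c(k)=c(k+1)-c(k)$. We need a standard form of the local limit theorem.

\begin{Lemma}\label{local}
Let $\sigma=\sigma_n\to\infty$, and let $k=k_n$ be integers. Let $P_n=P_{n,1}P_{n,2}$, where $P_{n,1}$ is a product of linear polynomials with nonnegative coefficients and has variance $(1+o(1))\sigma^2$, and $P_{n,2}$ has nonnegative coefficients and variance $o(\sigma^2)$. Suppose that $(\mean(P_n)-k)/\sigma\to\xi$. Then the coefficient sequence $c$ of $P_n/P_n(1)$ satisfies
\[
\sigma^{j+1}\Delta^jc(k)\longrightarrow H_j(\xi)\varphi(\xi)\qquad\text{for each fixed }j\geq0.
\]
\end{Lemma}

\begin{proof}
Let $X$ have distribution $c$. By Fourier inversion,
\[
\sigma^{j+1}\Delta^jc(k)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}
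\big(\sigma(e^{-\ii t/\sigma}-1)\big)^j\,\EE e^{\ii t(X-k)/\sigma}\,dt.
\]
By the central limit theorem and Chebyshev's inequality, the integrand tends to $(-\ii t)^je^{\ii\xi t-t^2/2}$. For $0\leq p\leq1$ and $|t|\leq\pi$ one has
\[
|1-p+pe^{\ii t}|^2=1-4p(1-p)\sin^2(t/2)\leq e^{-4p(1-p)t^2/\pi^2}.
\]
Applying this to the factors of $P_{n,1}$, we see that for large $n$ the integrand is bounded by $|t|^je^{-t^2/\pi^2}$. By dominated convergence the limit is $\varphi^{(j)}(-\xi)$.
\end{proof}

Let $\tau$ be a permutation of $\{0,\ldots,r\}$, where $r\geq1$. We say that $\sum c_jx^j$ {\em has pattern $\tau$ at $k$} if $c_{k+i}<c_{k+j}$ whenever $\tau(i)<\tau(j)$.

Patterns will be produced with rational functions $f_s=1+\varepsilon\eta_s$, $s\geq1$. We treat two cases at the same time, one for $D_G$ and one for $S_G$:
\[
\begin{array}{llll}
\text{(D)}\quad& b=1+x,\quad&\varepsilon=-1,\quad&\eta_s=1/b^s;\\[3pt]
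\text{(S)}& b=1+2x,&\varepsilon=1,&\eta_s=x(1+x)^{s-1}/b^s.
\end{array}
\]
In both cases $b^sf_s$ and $b^s\eta_s$ are nonzero polynomials of degree at most $s$ with nonnegative coefficients. The numbers $h_s=\eta_s(1)$ form a geometric sequence of ratio $1/2$ or $2/3$. The pair $(f_1(1),f_2(1))$ is $(1/2,3/4)$ or $(4/3,11/9)$. We put $\theta=f_1(1)f_2(1)$, so that $\theta=3/8$ or $\theta=44/27$.

The {\em weight} of a product of factors $f_s$ and $\eta_s$ is the sum of their indices. If $R$ has weight $w$, then $|\mean(R)|\leq w$, because $R$ is the quotient of two polynomials with means in $[0,w]$.

The next lemma is our main tool. From now on, implied constants may depend on $r$, and $n$ tends to infinity.

\begin{Lemma}\label{tuning}
Fix $\tau$ and one of the two cases. Let $B=B_n$ be a product of linear polynomials with nonnegative coefficients. Assume that $b^{4n}$ divides $B$, and that the variance $\sigma^2$ of $B$ lies between two positive constant multiples of $n^{3/2}$. Then for large $n$ there exist an integer $k=\mean(B)+O(n)$ and products $\Phi_0,\ldots,\Phi_r$ of the $f_s$ such that:
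\begin{enumerate}
\item[(i)] each $\Phi_i$ has at most $3n$ factors and weight at most $4n$, and $\Phi_i(1)=O(\theta^n)$;
\item[(ii)] every real polynomial $P$ with
\[
\|P-B(\Phi_0+\cdots+\Phi_r)\|\leq n^{-r-2}\theta^nB(1)
\]
has pattern $\tau$ at $k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $k=\lfloor\mean(Bf_1^nf_2^n)\rfloor$. For a polynomial $P$, let $c$ be the coefficient sequence of $P/(\theta^nB(1))$, and set
\[
\Lambda(P)=\big(\sigma^{j+1}\Delta^jc(k)\big)_{j=1,\ldots,r}\in\RR^r.
\]
The map $\Lambda$ is linear. We first make $\Lambda(B\sum\Phi_i)$ tend to zero, and then correct it step by step.

Gauss quadrature \cite[\S3.4]{Sz} provides distinct real numbers $\xi_0,\ldots,\xi_r$ and positive numbers $\lambda_0,\ldots,\lambda_r$ with $\sum\lambda_ig(\xi_i)=\int g\varphi$ for all polynomials $g$ of degree at most $2r+1$. Hence the vectors
\[
u_i=\lambda_i\big(H_1(\xi_i),\ldots,H_r(\xi_i)\big)
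\]
have sum zero. They span $\RR^r$, since no nonzero polynomial of degree at most $r$ vanishes at all the $\xi_i$. Put $K=4\sum|u_i|$. It follows that there is a constant $K'$ such that each vector of length at most $K$ can be written as $\sum\gamma_iu_i$ with $0\leq\gamma_i\leq K'$.

Let $w_i=\lambda_i/\varphi(\xi_i)$. There are integers $a_i,a_i'=O(\sigma)$ with
\begin{align*}
a_i\log f_1(1)+a_i'\log f_2(1)&=\log w_i+o(1),\\
a_i\mean(f_1)+a_i'\mean(f_2)&=\xi_i\sigma+o(\sigma).
\end{align*}
Indeed, the ratio of the two logarithms is irrational, whereas the two means are rational, and $\mean(f_1)$ is $1/2$ or $1/12$. So the linear system is nonsingular. Rounding its real solution leaves errors $O(1)$. By irrationality, for each $\delta>0$ a change of $a_i,a_i'$ bounded in terms of $\delta$ reduces the first error below $\delta$. We let $\delta$ tend to zero so slowly that this change is $o(\sigma)$.

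Set $\Psi_i=f_1^{n+a_i}f_2^{n+a_i'}$. Since $\sigma=o(n)$, this product has $2n+o(n)$ factors and weight $3n+o(n)$. Moreover $\Psi_i(1)=(w_i+o(1))\theta^n$. We claim that
\begin{equation}\label{uniform}
\Lambda(B\Psi_iR)=R(1)\,(u_i+o(1)),
\end{equation}
uniformly over all products $R$ of factors $f_s$ and $\eta_s$ of weight at most $\sqrt n$. It suffices to check this along an arbitrary sequence $R=R_n$. Write
\[
B\Psi_iR=(B/b^{4n})\cdot(b^{4n}\Psi_iR).
\]
The first factor has variance $\sigma^2-O(n)$. The second is a product of $O(n)$ polynomials of degree at most $2$ and one of degree at most $\sqrt n$, all with nonnegative coefficients. So its variance is $O(n)=o(\sigma^2)$. Finally, $\mean(B\Psi_iR)=k+\xi_i\sigma+o(\sigma)$. Thus Lemma \ref{local} gives (\ref{uniform}).

Our target is the vector
\[
t=\big(\sigma^{j-r-1}\Delta^j\tau(0)\big)_{j=1,\ldots,r},
\]
which tends to zero. We start with $\Phi_i=\Psi_i$, and at each stage we put $v=t-\Lambda(B\sum\Phi_i)$. Initially $v=o(1)$, by (\ref{uniform}) and $\sum u_i=0$. Hence we can choose integers $s_0\leq\log n$ with $s_0\to\infty$ and $|v|\leq Kh_{s_0}$. We also choose $s_1>s_0$ with $s_1=O(\log n)$ and $Kh_{s_1}\leq n^{-r-2}$.

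For $s=s_0,\ldots,s_1-1$ we proceed as follows. Assuming $|v|\leq Kh_s$, we write $v=\varepsilon h_s\sum\gamma_iu_i$ with $0\leq\gamma_i\leq K'$. We then multiply $\Phi_i$ by $f_s^{e_i}$, where $e_i=\lfloor\gamma_i\rfloor$.

Throughout this process $\Phi_i=\Psi_iR_i$, where $R_i$ has weight $O(\log^2n)$ and $R_i(1)=1+O(h_{s_0})=1+o(1)$. Expand $f_s^{e_i}=(1+\varepsilon\eta_s)^{e_i}$, and apply (\ref{uniform}) to each $R_i\eta_s^l$ with $1\leq l\leq e_i$. This shows that the step changes $\Lambda(B\sum\Phi_i)$ by
\[
\varepsilon h_s\sum e_iu_i+o(h_s),
\]
uniformly in $s$. So the new vector $v$ satisfies
\[
|v|\leq h_s\Big(\sum|u_i|+o(1)\Big)\leq Kh_s/2\leq Kh_{s+1},
\]
and the process can continue.

At the end (i) holds and $|v|\leq n^{-r-2}$. If $P$ is as in (ii), then its normalized coefficients satisfy
\[
\Delta^jc(k)=\sigma^{-r-2}\Delta^j\tau(0)+O(n^{-r-2}),\qquad j=1,\ldots,r.
\]
Since $\sigma=o(n)$, Newton's interpolation formula yields
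\[
c(k+i)-c(k)=\sigma^{-r-2}\big(\tau(i)-\tau(0)+o(1)\big),\qquad i=0,\ldots,r.
\]
Therefore $P$ has pattern $\tau$ at $k$.
\end{proof}

\section{The possible patterns}

We first prove the analogue for dominating sets of the second half of Lemma \ref{known}(b). As in \cite{BC}, we study the vertices which cannot be removed from a dominating set.

\begin{Theorem}\label{tail}
Let $G$ be a graph on $N$ vertices without isolated vertices. Then
\[
d_{\lceil(2N-1)/3\rceil}\geq\cdots\geq d_{N-1}\geq d_N.
\]
\end{Theorem}

\begin{proof}
Let $k\leq N$ with $3k\geq2N+2$, and put $m=N-k$, so that $k\geq2m+2$. We must show that $d_k\leq d_{k-1}$.

Let $D$ be dominating. A {\em private neighbor} of $v\in D$ is a vertex outside $D$ whose only neighbor in $D$ is $v$. Call $v\in D$ {\em critical} if $D\setminus\{v\}$ is not dominating. This means that $v$ has a private neighbor or has no neighbor in $D$.

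For each dominating $k$-set $D$, with complement $U$, fix a maximum matching $M_D$ between the critical vertices of $D$ and $U$. We define a bipartite graph $\Gamma$ between the dominating $k$-sets and the dominating $(k-1)$-sets. It has two kinds of edges. First, $D$ is joined to $D\setminus\{y\}$ for each noncritical $y\in D$.

Second, let $z$ be an unmatched critical vertex. All its neighbors in $U$ are matched, since $M_D$ is maximum. So $z$ has no private neighbor, and hence no neighbor in $D$. Choose a neighbor $u\in U$ of $z$, and let $v$ be the partner of $u$. Each neighbor $w\in U\setminus\{u\}$ of $v$ is matched, since otherwise $z,u,v,w$ would be an augmenting path. Thus a vertex of $U\setminus\{u\}$ adjacent to $z$ or $v$ has a partner different from $z$ and $v$. Consequently
\begin{equation}\label{neighbor}
\text{each vertex of $U\setminus\{u\}$ has a neighbor in $D\setminus\{z,v\}$.}
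\end{equation}
As $u$ is adjacent to $z$, it follows that the critical vertex $v$ has no private neighbor, and hence no neighbor in $D$. By (\ref{neighbor}), the set
\[
D'=(D\setminus\{z,v\})\cup\{u\}
\]
is dominating, and the private neighbors of $u$ with respect to $D'$ are exactly $z$ and $v$. We join $D$ to $D'$. Different vertices $z$ give different sets $D'$, since $z$ is the only unmatched vertex of $D\setminus D'$. Hence
\[
\deg_\Gamma D=k-|M_D|>0.
\]

For a dominating $(k-1)$-set $D'$, let $p(D')$ be the number of its vertices with exactly two private neighbors. These neighbors form $p(D')$ disjoint pairs. An edge of the second kind is determined by $D'$ and $u$, so
\[
\deg_\Gamma D'\leq m+1+p(D').
\]

We claim that $p(D')\leq m-|M_D|+1$ whenever $D$ and $D'$ are joined. For an edge of the first kind discard the pair containing $y$, if there is one. For an edge of the second kind discard the pair $\{z,v\}$. Each remaining pair lies in $U\setminus D'$, and has only one neighbor in $D'$. No vertex of $D\setminus D'$ is matched to a vertex of $U\setminus D'$. So each remaining pair contains an unmatched vertex of $U$. There are $m-|M_D|$ such vertices, which proves the claim.

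Thus along every edge of $\Gamma$ we have $\deg_\Gamma D'\leq2m+2-|M_D|\leq\deg_\Gamma D$. Summing over the edges, we obtain
\[
d_k=\sum\frac1{\deg_\Gamma D}\leq\sum\frac1{\deg_\Gamma D'}\leq d_{k-1}.\qedhere
\]
\end{proof}

The bound is sharp: if $6$ divides $N$ and $G$ is a disjoint union of edges, then $D_G=(2x+x^2)^{N/2}$ and $d_{2N/3-1}<d_{2N/3}$.

We say that a pattern {\em occurs at $\beta$} in a class of polynomials if there are members $P_n$ of the class, having this pattern at some $k_n$, with $\deg P_n\to\infty$ and $k_n/\deg P_n\to\beta$. A {\em valley} is a pattern with $r=2$ and $\tau(1)=0$. A polynomial with a valley is not unimodal.

\begin{Theorem}\label{main}
For $\beta\in[0,1]$ the following are equivalent:
\begin{enumerate}
\item[(a)] $1/2\leq\beta\leq2/3$;
\item[(b)] every pattern occurs at $\beta$ in the domination polynomials of connected split graphs;
\item[(c)] a valley occurs at $\beta$ in the domination polynomials of graphs without isolated vertices;
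\item[(d)] every pattern occurs at $\beta$ in the independence polynomials of connected whiskered graphs, and in those of connected Cohen--Macaulay bipartite graphs;
\item[(e)] a valley occurs at $\beta$ in the independence polynomials of very well-covered graphs.
\end{enumerate}
\end{Theorem}

\begin{proof}
The implications (b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are clear. Lemma \ref{known}(a) and Theorem \ref{tail} give (c)$\Rightarrow$(a), and Lemma \ref{known}(b) gives (e)$\Rightarrow$(a). For the two remaining implications we fix a permutation $\tau$ of $\{0,\ldots,r\}$, take $n$ large, and put $N=\lfloor n^{3/2}\rfloor$.

\medskip
(a)$\Rightarrow$(b): Choose integers $q\geq0$ with $N-2q\geq n^{4/3}$ and $q/N\to3\beta-3/2$. Apply Lemma \ref{tuning} in case (D) to
\[
B=(1+x)^{N-2q}(2x+x^2)^q.
\]
Since $\mean(B)=N/2+q/3$, the resulting $k$ satisfies $k/N\to\beta$.

For each factor $f_s$ of each $\Phi_i$ take a set of $s$ vertices, called a {\em cell}. All cells are pairwise disjoint. Let $\mathcal C_i$ be the collection of cells belonging to $\Phi_i$. Below we will choose a set
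\[
\mathcal T\subset\mathcal C_0\times\cdots\times\mathcal C_r\qquad\text{with}\quad|\mathcal T|=O(n^{5/4}).
\]
The graph $G$ consists of:
\begin{enumerate}
\item[(1)] a clique $C$, made up of all cells, of $q$ further vertices $y_1,\ldots,y_q$, and of some padding vertices;
\item[(2)] for each $j$, a free vertex $y_j'$ adjacent only to $y_j$;
\item[(3)] for each $T\in\mathcal T$, a free vertex $v_T$ adjacent precisely to the vertices in the $r+1$ cells of $T$.
\end{enumerate}
As $N-2q\geq n^{4/3}$, the padding can be chosen so that $G$ has exactly $N$ vertices. This is a connected split graph, of the kind used to encode covering problems in \cite{Be}.

Let $\mathcal E$ be the family of vertex sets which meet every edge $\{y_j,y_j'\}$. It contains all dominating sets, and its generating polynomial by cardinality is $B$. For $D\in\mathcal E$ let $m_i$ be the number of cells of $\mathcal C_i$ disjoint from $D$. The family $\mathcal A_i=\{D\in\mathcal E: m_i=0\}$ has generating polynomial $B\Phi_i$. Its members are dominating, since they meet $C$ and contain a neighbor of every $v_T$.

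Choose $D\in\mathcal E$ uniformly at random. The vertices other than the $y_j$ and $y_j'$ then lie in $D$ independently with probability $1/2$. In particular the $m_i$ are independent, and $\PP(m_i=0)=\Phi_i(1)=O(\theta^n)$. Let $Y$ be the number of $T\in\mathcal T$ all of whose cells are disjoint from $D$. If $D$ is dominating, it contains $v_T$ for each such $T$. So the probability that $D$ is dominating and lies in no $\mathcal A_i$ is at most
\[
Z(\mathcal T)=\EE\big[\mathbf 1_{m_0,\ldots,m_r\geq1}\,2^{-Y}\big].
\]
This number depends only on $\mathcal T$ and the cells. A set which lies in exactly $l\geq1$ of the $\mathcal A_i$ is overcounted $l-1\leq\binom l2$ times by $B\sum\Phi_i$. Hence
\begin{equation}\label{error}
\Big\|D_G-B\sum\Phi_i\Big\|\leq B(1)\big(Z(\mathcal T)+O(\theta^{2n})\big).
\end{equation}

We now select each tuple for $\mathcal T$ independently with probability $p=n^{1/4-r}$. The expected size of $\mathcal T$ is at most $(3n)^{r+1}p=O(n^{5/4})$, and the expected value of $Z(\mathcal T)$ is
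\begin{equation}\label{expected}
\EE\big[\mathbf 1_{m_0,\ldots,m_r\geq1}\,(1-p/2)^{m_0\cdots m_r}\big].
\end{equation}
A cell is at most as likely to be missed by $D$ as to be met. Therefore
\[
\PP(m_i=l)\leq\binom{3n}{l}\PP(m_i=0).
\]
Fix $\delta>0$ such that $\sum_{l\leq\delta n}\binom{3n}{l}\leq(3/2)^n$ for large $n$. The event that two of the $m_i$ are at most $\delta n$ then has probability
\[
O\big(\theta^{2n}(9/4)^n\big)=O\big(\theta^n(27/32)^n\big).
\]
Outside this event we have $m_0\cdots m_r\geq(\delta n)^r\min_im_i$. So the remaining contribution to (\ref{expected}) is at most
\[
\sum_{i=0}^r\sum_{l\geq1}\PP(m_i=l)\,e^{-p(\delta n)^rl/2}
\leq O(\theta^n)\sum_{l\geq1}\big(3n\,e^{-\delta^rn^{1/4}/2}\big)^l.
\]
Both contributions are $o(n^{-r-2}\theta^n)$.

By Markov's inequality there is a choice of $\mathcal T$ for which $|\mathcal T|$ and $Z(\mathcal T)$ are both at most three times their expectations. For this choice, (\ref{error}) and Lemma \ref{tuning}(ii) show that $D_G$ has pattern $\tau$ at $k$. Since $\deg D_G=N$, this proves (b).

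\medskip
(a)$\Rightarrow$(d): Choose integers $q$ with $n^{4/3}\leq q\leq N-n^{4/3}$ and $q/N\to6\beta-3$. Apply Lemma \ref{tuning} in case (S) to
\[
B=(1+x)^{N-q}(1+2x)^q.
\]
Now $\mean(B)=N/2+q/6$, so again $k/N\to\beta$.

Put $y=x/(1+x)$ and $z=1+y$. The poset consisting of $s$ incomparable elements and one element above them has antichain polynomial $z^s+y=z^sf_s$. Let $Q_i$ be the disjoint union of one such poset for each factor $f_s$ of $\Phi_i$, together with enough isolated points to make the number of minimal elements $4n$. Then $|Q_i|\leq7n$ and $A_{Q_i}(y)=z^{4n}\Phi_i$.

Form the ordinal sum of $Q_0,\ldots,Q_r$, in which all of $Q_i$ lies below all of $Q_j$ for $i<j$. Add $q-4n$ isolated points. Above the result place a chain with $\ell$ elements, where $\ell$ is chosen so that the whole poset $Q$ has $N$ elements. Since $N-q\geq n^{4/3}$, we have $\ell\geq1$. Counting antichains gives
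\[
A_Q(y)=z^{q-4n}\Big(z^{4n}\sum\Phi_i-r\Big)+\ell y.
\]

Let $H$ be the comparability graph of $Q$, so that $S_H=A_Q$. As $Q$ has a largest element, $W(H)$ and $G(Q)$ are connected. By Lemma \ref{formula} both have the independence polynomial
\[
B\sum\Phi_i-r(1+x)^{N-q+4n}(1+2x)^{q-4n}+\ell x(1+x)^{N-1},
\]
which has degree $N$. The last two terms together have norm at most $(r+N)B(1)$. Since $\theta>1$, Lemma \ref{tuning}(ii) shows that this polynomial has pattern $\tau$ at $k$.
\end{proof}

A dominating set is {\em total} if each of its vertices has a neighbor in it, and {\em connected} if it induces a connected graph. The construction applies to these sets as well. Part (c) below shows that the cliques with free vertices had to overlap in it.

\begin{Corollary}
{\rm (a)} The coefficients of $D_G$ for a connected chordal graph $G$ can have arbitrarily many strict local maxima. The same holds for $S_G$ with $G$ connected, bipartite and very well-covered. In particular, the conjectures of Alikhani--Peng and of Levit--Mandrescu are false.

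{\rm (b)} For each pattern there are a connected split graph and an index at which the generating polynomials of its dominating sets, its total dominating sets and its connected dominating sets all have this pattern.

{\rm (c)} If the maximal cliques of $G$ with a free vertex partition the vertex set, then $D_G$ is unimodal. This applies to all Cohen--Macaulay chordal graphs.
\end{Corollary}

\begin{proof}
(a) Apply Theorem \ref{main} to long alternating permutations.

(b) Take $\beta=1/2$ and $q=0$ in the proof of (a)$\Rightarrow$(b). A member of $\mathcal A_i$ contains at least two vertices of the clique $C$, and a neighbor of every $v_T$. So it is total and connected. Hence all three families contain $\bigcup\mathcal A_i$ and consist of dominating sets. The estimate (\ref{error}) holds for every such family.

(c) Let $F_1,\ldots,F_m$ be these cliques. A set is dominating if and only if it meets each $F_i$. Thus $D_G=\prod_i\big((1+x)^{|F_i|}-1\big)$. Each factor has log-concave coefficients without internal zeros, and this property is preserved by products. The last assertion follows from \cite[Theorem 2.1]{HHZ}.
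\end{proof}

\end{document}
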